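\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sm}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}
\newcommand{\ed}{\hfill$\blacksquare$}
\newtheorem{lemma}{Lemma}

\title[Polynomial bounds for the three-page calculus]
{Polynomial bounds for the three-page calculus and Dehn functions of Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K10, 57M15, 20F65, 20F36}
\keywords{Spatial graph, three-page embedding, encoding semigroup,
 Houghton group, Dehn function, chessboard complex, three-page complexity}

\begin{document}

\begin{abstract}
The finitely presented semigroups of Dynnikov and Kurlin turn the isotopy of
links and spatial graphs into a word problem. We prove that their relations
simulate Reidemeister moves at polynomial cost. In particular, any three-page
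word for the unknot is simplified by polynomially many relations. The main step
is that all finitely presented Houghton groups and braided Houghton groups have
polynomial Dehn functions. For three rays these functions are at least quartic,
and some words for a trivial link need quartically many relations.
We also disprove Kurlin's conjecture that the three-page complexity
of spatial graphs is additive under loop sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and previous results.}
Dynnikov \cite{Dy} encoded links by words in a finite alphabet, so that isotopy
is generated by finitely many substitution rules. Kurlin \cite{Ku} did the same
for spatial graphs with vertices of degree $\le n$, using semigroups $RSG_n$
and $NSG_n$. His aim was an algorithmic classification. For that purpose
one needs to know how many substitutions an isotopy takes.

The proof in \cite{Ku} gives only an exponential estimate, even for a single
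Reidemeister move. It reaches a strand far from the axis by a recursion that
multiplies the length of the word at every level \cite[Claim~4]{Ku}.
Reidemeister moves themselves are efficient. Lackenby proved a polynomial
bound for the unknot \cite{La1}, and later for each fixed link type \cite{La2}.
So the question is whether a finite presentation has an exponential price.

The same question arises in group theory. The invertible elements of these
semigroups form the braided version \cite{De,Dy,Fu} of the Houghton group $H_3$
\cite{Ho}. The best upper bound known to us for the Dehn functions of the
Houghton groups is the exponential bound of Lee \cite{Le}.

We replace both exponential bounds by polynomial ones, and we show that for three
pages the degree is at least four.

\subsection{Basic definitions.}
Words are read from left to right, in order of time.
\smallskip

{\bf Definition 1} (\emph{moves, the groups $H_r$ and $BH_r$}).
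Take $r\ge3$ rays in the plane with a common center, numbered $0,\dots,r-1$ in
cyclic order. Put points, called \emph{strands}, at the distances $1,2,\dots$
on each ray. A ray is a stack whose \emph{top} is nearest to the center.
The \emph{move} $m_{ij}$ takes the top strand of ray $i$ through the center to
the top of ray $j$. The other strands of these two rays slide by one step.
A word in the moves defines a braid and a permutation. These braids form the
\emph{braided Houghton group} $BH_r$, and these permutations form the
\emph{Houghton group} $H_r$.
\ed\smallskip

Both groups are finitely presented: see \cite{Br} for $H_r$ and
\cite{Dy,Fu,GLU} for $BH_r$.
\smallskip

{\bf Definition 2} (\emph{area, the Dehn function}).
Fix a finite presentation of a group. The \emph{area} of a trivial word is the
least number of conjugates of relators and their inverses whose product is
freely equal to the word. The \emph{Dehn function} $\delta(\ell)$ is the largest
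area of a trivial word of length $\le\ell$.
\ed\smallskip

We use the alphabet of \cite{Ku}. The book has pages $P_i$, $i\in\Z_3$, and a
letter describes one point of its axis. At $d_i$ a strand passes from $P_{i+1}$
to $P_{i-1}$, and at $b_i$ it passes the other way. At $a_i$ two arcs in
$P_{i\pm1}$ start from a common point, and at $c_i$ two such arcs end.
The letters $x_{m,i}$ are vertices of degree $m\le n$.

Every word defines a tangle with infinitely many strands in each page.
A cross-section of the book consists of three stacks, so $b_i,d_i$ are the moves
of Definition~1 for $r=3$. A word is \emph{$i$-balanced} if it never touches the
strands that $P_i$ holds at the start, and leaves no others in $P_i$ at the end.
Words that are $i$-balanced for all $i$ are \emph{balanced}. They encode spatial
graphs.
\smallskip

{\bf The encoding theorem} \cite[Proposition~1 and Subsection~5.4]{Ku}.
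Two words are equal in the finitely presented semigroup $RSG_n$ (respectively,
$NSG_n$) if and only if their tangles are rigidly (respectively, non-rigidly)
isotopic. \qed
\smallskip

Apart from this theorem, we only use that $b_id_i=d_ib_i=1$ are among the
defining relations. Everything below holds for either semigroup with its own
notion of isotopy.
\smallskip

{\bf Definition 3} (\emph{cost, the Reidemeister function}).
The \emph{cost} of an identity $u=v$ is the least number of applications of
defining relations that turn $u$ into $v$. For a spatial graph $G$, let
$\rho_G(N)$ be the least number such that any two plane diagrams of $G$ with
$\le N$ crossings are related by at most $\rho_G(N)$ of the generalized
Reidemeister moves of \cite[Fig.~1]{Ku}. Planar isotopies are not counted.
\ed

\subsection{Main results.}
We start with the groups.
\smallskip

{\bf Theorem 1a.}
For every $r\ge3$, the Dehn functions of $H_r$ and $BH_r$ are bounded above by
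polynomials.
\smallskip

{\bf Theorem 1b.}
There is $\e>0$ such that, for all large $\ell$, the Dehn functions of $H_3$ and
$BH_3$ are at least $\e\ell^4$, and those of $H_4$ and $BH_4$ are at least
$\e\ell^3$.
\smallskip

The next theorem is a quantitative form of the encoding theorem.
\smallskip

{\bf Theorem 2a.}
There are an absolute constant $\ka$ and constants $C=C(n)$ with the following
property. If two balanced words $u,v$ of length $\le\ell$ encode the same spatial
$n$-graph $G$, then the cost of $u=v$ is at most
$C\bigl(\ell+\rho_G(C\ell^2)\bigr)^{\ka}$.
\smallskip

{\bf Corollary 1.}
For each link type, in particular for the unknot, there is a polynomial $p$ such
that any two balanced words of length $\le\ell$ encoding this link are related by
at most $p(\ell)$ defining relations.
\smallskip

{\bf Theorem 2b.}
There is $\e>0$ such that, for all large $\ell$, some balanced word $w$ of length
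$\le\ell$ encodes the trivial $4$-component link, while the cost of
$w=(a_0c_0)^4$ is at least $\e\ell^4$.
\smallskip

Kurlin also defined the three-page complexity $tp$ and the loop sum $G\circ H$,
which extends the connected sum. He conjectured that
$tp(G\circ H)=tp(G)+tp(H)$ for all spatial graphs \cite[Conjecture~2]{Ku}.
\smallskip

{\bf Theorem 3.}
There is a spatial $3$-graph $H$ such that every non-trivial knot $K$ has a loop
sum with $H$ satisfying $tp(K\circ H)<tp(K)+tp(H)$.
\smallskip

These results have three limits. We do not determine the exact degrees in
Theorems~1a and~2a. We do not prove a polynomial bound that is uniform in $G$:
Theorem~2a only reduces this to the corresponding question for $\rho_G$.
Theorem~3 uses vertices, so additivity for knots and links is not settled here.

\subsection{The content of the paper.}
Theorem~1a is proved in Section~2 by replacing strands with cables and inducting
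on their width. Induction on scale is a familiar way to fill loops in homogeneous
nilpotent groups \cite{Pi}, and a doubling self-embedding of $H_r$ appears in
\cite{BCMR}. Here each strand gets its own width. Section~3 deduces Theorem~2a
and Corollary~1.

In Section~4 we prove Theorems~1b and~2b with an invariant that changes by a
bounded amount under each relation, in the spirit of Hass and Nowik \cite{HN}.
It comes from a chessboard complex. Such complexes occur in Brown's work on $H_r$
\cite{Br}. The exponents $4$ and $3$ agree with the degrees of generation found
by Wawrykow \cite{Wa} for the homology of configuration spaces of star graphs.
Section~5 contains the proof of Theorem~3 and open problems.

\section{Cables and the proof of Theorem 1a}

Let the group be $H_r$ or $BH_r$. Put $t_j=m_{j0}$ for $1\le j\le r-1$.
These elements generate the group, since $m_{ij}=m_{i0}m_{0j}$. Fix a finite
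presentation on the $t_j$. In this section all words are in the letters
$t_j^{\pm1}$, and constants depend only on the group. The choice of generators
matters: the pairs of rays $\{0,j\}$ are the edges of a \emph{tree}.

\subsection{Cables of words.}
We say that a letter \emph{moves} the strand that it takes through the center.
\smallskip

{\bf Definition 4} (\emph{widths, cables}).
Give each strand $s$ a \emph{width} $w(s)\ge1$, equal to $1$ for almost all $s$.
The \emph{cable} $W^w$ of a word $W$ is obtained by raising each letter to the
power $w(s)$, where $s$ is the strand moved by that letter.
\ed\smallskip

In $W^w$ the strand $s$ becomes a block of $w(s)$ consecutive strands that travel
together. The word $W^w$ depends only on the widths of the strands moved by $W$.

\begin{lemma}
Every cable of a trivial word is trivial.
\end{lemma}
\begin{proof}
Let $W$ be trivial. The rays visited by a strand $s$ form a closed walk in the
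tree. So, for each $j$, the strand is moved equally often by $t_j$ and by
$t_j^{-1}$.

The block replacing $s$ travels like a short segment. During a move this segment
turns through an angle that depends only on the letter, and inverse letters give
opposite angles. Hence its total turning is zero. Thus the braid of $W^w$ is the
braid of $W$ with its strands replaced by untwisted ribbons. If the braid, or the
permutation, of $W$ is trivial, then so is that of $W^w$.
\end{proof}

Let $F(m)$ be the largest area of a cable of a defining relator with all widths
$\le m$. This is a maximum over a finite set.

\begin{lemma}
(a) If a trivial word $W$ has area $A$, then each cable of $W$ with widths
$\le m$ has area at most $A\,F(m)$.

(b) There are constants $C,\ka_0$ such that $F(m)\le Cm^{\ka_0}$.
\end{lemma}
\begin{proof}
(a) Let $W$ be freely equal to $\prod_{i=1}^A g_iR_i^{\pm1}g_i^{-1}$.
Cabling respects free cancellation. It also respects concatenation, if the widths
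are carried along by the strands. A relator returns every strand to its place.
So the cable of $g_iR_i^{\pm1}g_i^{-1}$ is a conjugate of a cable of
$R_i^{\pm1}$, again with widths $\le m$.

(b) Let $R$ be a defining relator and let the widths $w$ be at most $2m$.
Put $u(s)=2$ if $R$ moves $s$ and $w(s)\ge2$, and put $u(s)=1$ otherwise.
Give the two halves of a doubled strand the widths $\lfloor w(s)/2\rfloor$ and
$\lceil w(s)/2\rceil$, and give all other strands width $1$.
This expresses $R^w$ as a cable of $R^u$ with widths $\le m$.

There are only finitely many words $R^u$. By Lemma~1 they are trivial, so their
areas are bounded by a constant $C\ge2$. Part (a) gives $F(2m)\le C\,F(m)$.
Since $F(1)\le1$, the claim follows with $\ka_0=\log_2C$.
\end{proof}

\subsection{Words with few syllables.}
A \emph{syllable} is a power of one generator.

\begin{lemma}
For each $B$ there is $C_B$ such that every trivial word of length $\le\ell$
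with at most $B$ syllables has area at most $C_B\,\ell^{\ka_0}$.
\end{lemma}
\begin{proof}
Call two strands that are adjacent at the start a \emph{cut pair} if some
syllable of our word $W$ moves only one of them. They remain adjacent until this
first happens. A syllable separates only one pair of adjacent strands, so there
are at most $B$ cut pairs.

The cuts divide the stacks into at most $B$ finite blocks and $r$ infinite ones.
Each syllable moves whole blocks, and the infinite blocks are never moved.
Delete all but one strand from each finite block. We get a trivial word $W_0$ of
length $\le B^2$, and $W$ is a cable of $W_0$ with widths $\le\ell$.
The area of $W_0$ is bounded in terms of $B$, so Lemma~2 applies.
\end{proof}

\subsection{Proof of Theorem 1a.}
For $k\ge1$ and $p\ge0$ put
$$\ga(k,p)=t_1^{1-k}\,\bigl(t_2^{-1}t_1^{-p}\,t_2\,t_1^{p}\bigr)\,t_1^{k-1},
\qquad \sm_k=\ga(k,1).$$
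The braid $\ga(k,p)$ carries the $k$-th strand of ray $0$ across the next $p$
strands. Thus the $\sm_k$ are the Artin generators for the strands of ray $0$, and
$$\ga(k,p+1)=\ga(k,p)\,\sm_{k+p}. \eqno(1)$$
The identity (1), the Artin relations, and the relations $\sm_k^2=1$ of $H_r$
all have a bounded number of syllables. By Lemma~3 their areas are polynomial in
the indices.

Let $W=y_1\cdots y_\ell$ be trivial. Only the top $\ell$ strands of each ray can
be moved; call them \emph{active}. Suppose that after $i$ letters ray $j$ holds
$n_j$ active strands, and put
$$\Pi_i=t_1^{n_1}\cdots t_{r-1}^{n_{r-1}}.$$
This word parks all active strands on ray $0$. We have $\Pi_0=\Pi_\ell$, so $W$
is freely conjugate to the product of the words $V_i=\Pi_{i-1}^{-1}y_i\Pi_i$.

Suppose $y_i=t_j$, and take the numbers $n_1,\dots,n_{r-1}$ just before this
letter. Then $V_i$ carries one strand across the strands coming from the rays
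$1,\dots,j-1$, passing all of them on the same side. Hence
$$V_i=\ga(k,p),\qquad k=n_j+\dots+n_{r-1},\quad p=n_1+\dots+n_{j-1}. \eqno(2)$$
If $y_i=t_j^{-1}$, then $V_i$ is the inverse of such a braid. The identity (2)
also has a bounded number of syllables.

Using (1) and (2), we rewrite $W$ with polynomial area as a trivial word of
length $L\le r\ell^2$ in the generators $\sm_k^{\pm1}$ of the braid group, or the
symmetric group, on $N=r\ell$ strands.

Such a word is reduced to the empty word by $O(L^2N^4)$ relations, with an
absolute implied constant. Indeed, any two reduced expressions for a permutation
are related by $O(N^4)$ Artin relations \cite{AD}. In the symmetric group we
multiply by one letter at a time and keep the expression reduced. In the braid
group the greedy algorithm \cite[Chapter~9]{Ep} makes $O(L^2)$ steps, and each
step changes the expressions of boundedly many permutation braids.

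Each relation used has indices $\le N$, hence polynomial area. Therefore $W$ has
polynomial area. \qed

\section{Proofs of Theorem 2a and Corollary 1}

In this section \emph{polynomial} means bounded by a polynomial of absolute
degree, whose coefficients may depend on $n$. A \emph{fixed identity} is one from
a finite list, depending only on $n$, of identities between words with isotopic
tangles. By the encoding theorem, fixed identities have bounded cost.
We identify $t_1=b_2$ and $t_2=d_1$.

\subsection{Commutation far from the axis.}
We first transfer Theorem~1a to the semigroup.

\begin{lemma}
If two words of length $\le\ell$ in the letters $b_i,d_i$ define the same braid,
then their equality has polynomial cost.
\end{lemma}
\begin{proof}
Eliminate $b_0,d_0$ by fixed identities. By Theorem~1a there is a van Kampen
diagram over $BH_3$ with polynomially many edges. It turns one word into the
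other by polynomially many insertions and deletions of relators and of pairs of
inverse letters. Each of these is a fixed identity.
\end{proof}

{\bf Definition 5} (\emph{local words, shifts}).
A word is \emph{local in $P_i$} if it is $j$-balanced for both $j\ne i$.
If $u$ is local in $P_0$, its \emph{shift} is $u[k]=d_2^k\,u\,b_2^k$.
This is the same tangle, placed $k$ strands farther from the axis.
\ed\smallskip

The tangle of a word local in $P_i$ can be pushed off the axis into a
neighbourhood of $P_i$. There it slides along the strands that an $i$-balanced
word does not touch. Hence
$$\text{a word local in $P_i$ commutes with every $i$-balanced word.}\eqno(3)$$
We apply (3) only to words from finite lists, where it is a fixed identity.
In the next two lemmas $u$ and $v$ are local in $P_0$ and belong to such a list.

\begin{lemma}
The identity $u[j]=b_1^j\,u\,d_1^j$ has cost polynomial in $j$.
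\end{lemma}
\begin{proof}
Up to $O(j)$ cancellations, it says that $u$ commutes with $h=d_1^jd_2^j$.
The braid $d_0^jh$ takes the top $j$ strands of $P_1$ once around the three
pages, so it is a half twist on these strands.

Let $s$ be a fixed word, local in $P_1$, that crosses the top two strands of
$P_1$. The half twist is a product of $j(j-1)/2$ crossings
$d_0^{k}s^{\pm1}b_0^{k}$ with $k<j$. By Lemma~4 we can therefore rewrite $h$, at
polynomial cost, as a product of $O(j^3)$ factors $b_0,d_0,s^{\pm1}$.
These factors are $0$-balanced, so $u$ commutes with each of them at bounded cost.
\end{proof}

\begin{lemma}
Suppose that $u$ replaces the top $\alpha$ strands of $P_0$ by $\beta$ strands
and touches no others. Then the identity $u\,v[\beta+j]=v[\alpha+j]\,u$ has cost
polynomial in $j\ge0$.
\end{lemma}
\begin{proof}
The word $u'=b_2^{\alpha}u\,d_2^{\beta}$ is local in $P_1$. Up to cancellations,
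the two sides of the identity are
$$d_2^{\alpha}\,u'\,v[j]\,b_2^{\beta}\qquad\text{and}\qquad
  d_2^{\alpha}\,v[j]\,u'\,b_2^{\beta}.$$
Lemma~5 replaces $v[j]$ by $b_1^jv\,d_1^j$. The words $b_1$, $v$, $d_1$ are
$1$-balanced, so $u'$ commutes with each of them at bounded cost.
\end{proof}

\subsection{From words to drawings.}
We now compare words with plane diagrams.
\smallskip

{\bf Definition 6} (\emph{drawings, readings}).
A \emph{drawing} is a polygonal plane diagram whose \emph{nodes} (bends,
crossings and vertices) have distinct heights. There are finitely many kinds of
nodes, if we record which edges go up and which go down. For each kind fix a word,
local in $P_0$, that represents this picture on the top strands. For a bend with
one edge up and one edge down take the empty word, and for the standard crossings
take $\sm_1^{\pm1}$.

The \emph{reading} of a drawing is the product of the words of its nodes, taken
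from top to bottom. Each word is shifted by the number of edges passing to the
left of its node.
\ed

\begin{lemma}
A balanced word of length $\ell$ is equal, at polynomial cost, to the reading of
a drawing of its graph with $O(\ell^2)$ crossings and polynomially many nodes.
\end{lemma}
\begin{proof}
Eliminate $b_0,d_0$. Replace each letter $a_i,c_i,x_{m,i}$ by a product $gug'$,
using a fixed identity. Here $g$ moves the incoming arcs of the letter to $P_0$,
the word $g'$ moves the outgoing arcs from $P_0$ to their pages, and $u$ is the
reading of a fixed tangle on these arcs. We get a product of $O(\ell)$ factors,
each being either $t_j^{\pm1}$ or a fixed word local in $P_0$.

Between two consecutive factors insert $\Pi\Pi^{-1}$, where
$\Pi=d_1^{n_2}b_2^{n_1}$ and $n_j$ is the current number of arcs of the graph in
$P_j$. At both ends of the word $\Pi$ is empty. Regroup the factors.

A factor $t_j^{\pm1}$ becomes a braid in which at most one strand crosses a
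block of $O(\ell)$ strands of $P_0$. By Lemma~4 it turns into a product of
$O(\ell)$ shifted crossings. A local factor $u$ becomes
$d_2^{n_1}b_1^{n_2}u\,d_1^{n_2}b_2^{n_1}$, which Lemma~5 turns into
$u[n_1+n_2]$. Up to cancellations, the result is the required reading.
\end{proof}

\subsection{Proof of Theorem 2a.}
By Lemma~7 we may replace $u$ and $v$ by readings of two diagrams of $G$ with at
most $C\ell^2$ crossings. These diagrams are related by $N\le\rho_G(C\ell^2)$
moves. All intermediate diagrams have $O(\ell^2+N)$ crossings. It remains to
realize each planar isotopy and each move at cost polynomial in $\ell+N$.
Note that shifting an identity by $k$ adds only $O(k)$ cancellations between
consecutive factors.

\emph{Planar isotopies.}
We use the following theorem of Alamdari et al.\ \cite{Al}.
If two straight-line drawings of a planar graph are isotopic in the plane, then
they are joined by a sequence of linear morphs through planar drawings, and the
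number of morphs is polynomial in the number of nodes. In a linear morph each node
moves along a segment at constant speed.

Take two drawings of one diagram. Subdivide their edges so that the nodes
correspond; this does not change the readings. Join the drawings by linear morphs
and perturb these to be generic. During one morph each pair of nodes exchanges
heights at most once, and the reading changes only at these moments.

If the two nodes are not joined by an edge, then the change is a shift of the
identity of Lemma~6. If they are joined by an edge, then nothing passes between
them at that moment. Together they form a tangle from a finite list, so the change
is a shift of a fixed identity. The total cost is polynomial.

\emph{Reidemeister moves.}
Collapse the disk of the move to one node and draw the resulting plane graph with
straight edges, after subdividing loops and multiple edges. Then restore the disk
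inside a small box whose range of heights contains no other nodes. We obtain
drawings of the diagrams before and after the move. They have polynomially many
nodes and differ only in the box, where they are taken from a finite list. So
their readings differ by a shift of a fixed identity. \qed
\medskip

\emph{Proof of Corollary 1.}
Lackenby proved that $\rho_G$ is polynomially bounded for the unknot \cite{La1}
and for every fixed link type \cite{La2}. It does not matter whether diagrams lie
in the plane or in the sphere, since passing an arc through infinity takes
linearly many moves. Now apply Theorem~2a. \qed

\section{Lower bounds: proofs of Theorems 1b and 2b}

\subsection{The chessboard cochain.}
Let $(r,q)$ be $(3,4)$ or $(4,3)$.
\smallskip

{\bf Definition 7} (\emph{arrangements, floors}).
Let $X$ be the finite graph whose vertices are the \emph{arrangements} of $q$
strands, labelled $1,\dots,q$, in $r$ stacks. Its edges are the moves $m_{ij}$.
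The \emph{floor} of an arrangement is the set of pairs $(i,a)$ such that strand
$a$ is at the bottom of stack $i$. For $v=(i,a)$, let $X_v\subset X$ consist of
the arrangements whose floor contains $v$ and the edges that do not move $a$.
\ed\smallskip

If a path in $X$ never moves some strand, then it never moves the bottom strand of
that stack. So the path lies in some $X_v$.

\begin{lemma}
There is an integer $1$-cochain $\om$ on $X$ with the following properties.

(a) It vanishes on all cycles of each subgraph $X_v$.

(b) There is a word $W_0$ in the letters $t_j^{\pm1}$, trivial in $BH_r$, that
moves only the top $q$ strands of ray $0$ and traces a loop in $X$ with
$\om(W_0)\ne0$.
\end{lemma}
\begin{proof}
Let $M$ be the chessboard complex. Its vertices are the pairs $(i,a)$, and its
simplices are the sets of pairs with distinct $i$ and distinct $a$.
In both of our cases $M$ has $12$ vertices, $36$ edges and $24$ triangles, and
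the link of each vertex is a hexagon. Thus $M$ is a closed surface of Euler
characteristic $0$, and $H^1(M;\Z)\ne0$. (It is a torus, see \cite{BLVZ}.)

Floors are simplices of $M$. Define $f:X\to M$ by sending an arrangement to the
barycenter of its floor. While a strand is in transit, the other $q-1$ strands
have a non-empty floor. It is a common face of the floors before and after the
move. Send the edge to the broken line through the barycenter of this face.
Let $\om$ represent the pull-back of a non-zero class of $H^1(M;\Z)$.
The set $f(X_v)$ lies in the open star of $v$, which is contractible. This
proves (a).

Take a closed edge path $v_0v_1\dots v_k=v_0$ in $M$ on which our class is
non-zero. Choose arrangements $s_i$ whose floors contain $v_i$ and $v_{i+1}$,
with indices modulo $k$. Each $X_v$ is connected, because three stacks suffice to
rearrange the other strands in any way. Join $s_{i-1}$ to $s_i$ inside $X_{v_i}$.
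The image of the resulting loop is homotopic to the chosen edge path, since
corresponding pieces lie in the same open star. So $\om$ is non-zero on this loop.

Conjugate the loop so that it starts with all strands in stack $0$. Replace each
$m_{ij}$ with $i,j\ne0$ by $m_{i0}m_{0j}$; by (a) this preserves the value of
$\om$. The loop is now a word defining a pure braid on $q$ strands. The pure braid
group is generated by conjugates of $\sm_1^2$. The word $\sm_1^2$ moves only two
strands, so $\om$ vanishes on these conjugates by (a). Multiplying by suitable
conjugates and their inverses, we get $W_0$.
\end{proof}

\subsection{Proof of Theorem 1b.}
Let $W_m$ be the cable of $W_0$ in which all $q$ strands have width $m$.
It has length $m|W_0|$ and is trivial in both groups by Lemma~1. Colour its $q$
blocks by $1,\dots,q$. A \emph{tuple} is a choice of one strand of each colour.
For any word $W$, deleting all strands outside a tuple gives a path in $X$.
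Let $I(W)$ be the sum of the values of $\om$ on these paths, over all $m^q$ tuples.
Then
$$I(W_m)=m^q\,\om(W_0).$$

Write $W_m$ as a product of $A$ conjugates of relators and their inverses.
For each tuple the conjugating paths cancel. So $I(W_m)$ is a sum of $A$ terms,
each coming from one relator with some colouring of the strands.

If the relator does not move every strand of a tuple, then the tuple contributes
$0$ by Lemma~8a. A relator moves boundedly many strands, so boundedly many tuples
remain. Hence $|I(W_m)|\le CA$, and $A\ge m^q/C$. \qed

\subsection{Proof of Theorem 2b.}
Now $(r,q)=(3,4)$. We extend $I$ to words in which arcs may start and end.
Consider words without vertex letters whose tangles have four closed components.
Orient these components and colour them by $1,\dots,4$. The infinite strands have
no colour. An application of a relation is an isotopy, so it carries the colours
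and orientations along.

In a cross-section of the book, give each coloured arc the sign $\pm1$ of its
direction along the axis. A tuple is a choice of one arc of each colour, and its
sign is the product of the four signs. The signed sum of the arrangements of all
tuples is a $0$-chain $S$ in $X$.

Regard $a_i$ as the birth of two adjacent arcs on top of one page, followed by a
move of the upper one. Regard $c_i$ as a move followed by a death. The two arcs
of a birth or death are adjacent and have opposite signs, so births and deaths
do not change $S$. To a move assign the signed sum of the edges of $X$ traced by
the tuples that contain the moved arc. The boundary of this $1$-chain is the
change of $S$. Let $z(w)$ be the sum of these chains over the word $w$, and put
$I(w)=\om(z(w))$.
\smallskip

\emph{One relation changes $I$ by at most a constant.}
Suppose a subword $u$ is replaced by $v$. Call an arc \emph{near} if it is born in
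$u$ or $v$, or if it is among the top $C$ arcs of its page when the subword
starts. Call the other arcs \emph{far}. The constant $C$ is chosen so that neither
side of any relation touches a far arc. The words $u$ and $v$ start with the same
coloured and signed stacks, and they also end with the same ones.

Split $z(u)-z(v)$ into parts according to the set $\tau$ of far arcs in a tuple.
Births and deaths cancel within each part, so each part is a cycle.
Suppose $\tau$ is non-empty, and choose a page that contains an arc of $\tau$.
The arc of $\tau$ farthest from the axis in that page stays at the bottom of its
stack in every arrangement of this part. So the cycle lies in one of the subgraphs
of Lemma~8a, and $\om$ vanishes on it. The part with $\tau=\emptyset$ involves
boundedly many tuples. This proves the claim.
\smallskip

Put $\Gamma_m=\prod_{j=0}^{3}\ga(jm+1,\,m-1)$ and
$$u_m=a_2^{4m}\,\Gamma_m\,c_2^{4m},\qquad
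  v_m=a_2^{4m}\,W_m\,\Gamma_m\,c_2^{4m}.$$
These are balanced words of length $O(m)$. The word $u_m$ encodes the closure of
four disjoint copies of the braid $\sm_1\cdots\sm_{m-1}$, which is the trivial
$4$-component link. So does $v_m$, because $W_m$ is trivial.

Orient the link as a closed braid and colour it according to the four blocks in
$P_0$. During $W_m$, each of the $m^4$ tuples lying in these blocks traces the
loop $W_0$ with sign $+1$. Every other tuple contains an arc that is not moved,
and contributes $0$. Hence
$$I(v_m)-I(u_m)=m^4\,\om(W_0),$$
so one of the two words has $|I|\ge m^4/2$. The word $(a_0c_0)^4$ has no tuples,
so it has $I=0$ for all colours and orientations. The claim above now gives the
lower bound. \qed

\section{The three-page complexity and open problems}

\subsection{Proof of Theorem 3.}
We recall \cite[Definitions~21--23]{Ku}. In a general three-page embedding, the
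vertices lie in the axis and a neighbourhood of each vertex lies in at most two
pages. An \emph{arch} is a component of the graph minus the axis. The complexity
$tp$ is the least number of arches minus $2$. A loop sum is a connected sum taken
along a loop, or a circle component, of each graph.

Let $R$ be a plane quadrilateral with two opposite sides doubled. It has four
vertices of degree $3$ and six edges. Let $H$ be the union of $R$ and an unknotted
circle $O$ that links $R$ as a meridian, passing once through the quadrilateral
face.

In any embedding of $H$ the graph $R$ has at least six arches. Suppose $O$ has at
most two. Then $O$ lies in the union of two pages. So it bounds a disk whose
interior lies in the empty wedge between these pages. This is impossible, because
$O$ links a cycle of $R$. Therefore $tp(H)\ge6+3-2=7$.

Take an embedding of a non-trivial knot $K$ with the least number of arches.
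Consecutive arches lie in different pages, or else they could be merged.
They cannot alternate between just two pages, since $K$ is knotted. So some three
consecutive arches lie in three different pages $P_i,P_j,P_k$, in this order.
Let $x$ be the common end of the first two, and $y$ that of the last two.

Put four new vertices in the axis, immediately on both sides of $x$ and of $y$.
Join them by the following six arches:
\begin{itemize}
\item two arches in $P_j$, running parallel to the arch $xy$ on its two sides;
\item two small arches in $P_k$, joining the vertices next to $x$;
\item two small arches in $P_i$, joining the vertices next to $y$.
\end{itemize}
This is a general three-page embedding of $K$ together with a copy of $R$.

The quadrilateral face of $R$ is a thin band in $P_j$, with a flap in $P_k$ at
$x$ and a flap in $P_i$ at $y$. The knot arrives at $x$ on one side of this disk
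and leaves $y$ on the other side. A thin ball around the arch $xy$ contains $R$
and meets $K$ in an unknotted arc. So the new graph is a loop sum of $K$ and $H$
along $O$, and
$$tp(K\circ H)\le tp(K)+6<tp(K)+tp(H). \eqno{\qed}$$

\subsection{Open problems.}
The results above leave the following questions.
\smallskip

{\bf Problem 1.}
Find the exact Dehn functions of $H_r$ and $BH_r$. Are they quartic for $r=3$?
Is the Dehn function of $H_r$ quadratic for $r\ge5$?
\smallskip

{\bf Problem 2.}
Does Theorem~2b hold for the unknot? Our invariant needs four components.
\smallskip

{\bf Problem 3.}
Is the three-page complexity additive under connected sums of knots?

\end{document}
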